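# Point electrode problem on bordered surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

Currents are injected and voltages are measured at the points of a set $E$ lying on one boundary circle of a conducting surface. The topology of the surface is unknown, and the conductivity is not assumed to be known near $E$. We prove that if $E$ has infinitely many limit points, then these measurements determine the Neumann-to-Dirichlet mapping on the whole circle, up to a reparametrization fixing $E$. This holds in every genus, for all bounded measurable anisotropic conductivities. It follows that a suitable countable set of point electrodes determines a smooth surface with connected boundary together with its conductivity.

## 0. Introduction

*0.1. Point electrode problem.*

Let $X$ be a compact connected oriented smooth surface with boundary $bX$, and let $\Gamma$ be a component of $bX$. A conductivity $\sigma$ on $X$ is given in coordinates by real symmetric measurable matrices for which $\sigma\nabla u\cdot\nabla v\,dx\,dy$ is invariantly defined. We fix an auxiliary complex structure and assume that $K^{-1}\le\sigma\le K$ in its holomorphic coordinates.

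A *pattern* is a finitely supported real measure $\nu$ on $\Gamma$ of total mass zero. Its potential $U^\nu$, defined up to a constant, solves $\operatorname{div}\sigma\nabla U^\nu=0$ with boundary flux $\nu$. In particular, the other components of $bX$ are insulated. For four distinct points of $\Gamma$ one measures the transfer resistance
$$R(a,b;c,d)=U^{\delta_a-\delta_b}(c)-U^{\delta_a-\delta_b}(d).$$
This is the point electrode model of impedance tomography [HHH]. The problem is to find $X$ and $\sigma$ when all four points are confined to a set $E\subset\Gamma$.

Much is known for measurements on the whole boundary or on an open arc. For bounded measurable conductivities in simply connected plane domains, the full data problem was solved in [AP], [ALP]. Data on an arc were treated for smooth coefficients in [IUY], and on a known Riemann surface in [GT]. Recently B. Harrach [Ha] treated local data for bounded scalar conductivities in plane domains, and in the simply connected case recovered the full data from them. For unknown surfaces see [LU], [Be] (constant conductivity) and [HS], [CLT] (smooth coefficients, full data).

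Countable sets $E$ were considered by N. Hyvönen, P. Piiroinen and O. Seiskari [HPS], [Se]. They proved uniqueness for simply connected plane domains in which $\sigma=1$ near the boundary. This hypothesis makes the data analytic, and their proofs rest on analytic continuation.

*0.2. Main results.*

We remove both the hypothesis on $\sigma$ near the boundary and the restriction on the topology.

**Theorem**

*Let $(X_1,\sigma_1)$ and $(X_2,\sigma_2)$ be as above, with a common boundary circle $\Gamma$. Let $E\subset\Gamma$ have infinitely many limit points, and let $R_1=R_2$ for all quadruples of distinct points of $E$.*

**I.** *There is a unique orientation preserving homeomorphism $\chi$ of $\Gamma$ which fixes every point of $E$ and satisfies*
$$R_1(a,b;c,d)=R_2(\chi a,\chi b;\chi c,\chi d)$$
*for all distinct $a,b,c,d\in\Gamma$. It extends to a quasiconformal homeomorphism of $X_2$. The conductivity $\sigma_1$ and the pull-back of $\sigma_2$ by this extension have the same Neumann-to-Dirichlet mapping on $\Gamma$.*

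**II.** *If, in addition, $\sigma_1,\sigma_2$ are smooth up to the boundary and $bX_1=bX_2=\Gamma$, then there is a diffeomorphism $X_1\to X_2$ which fixes every point of $E$ and carries $\sigma_1$ to $\sigma_2$.*

*Remarks*

Every uncountable set satisfies the condition on $E$. So does the countable set $\{2^{-j}+2^{-k}\}$, written in a local parameter.

For two discs, Part I and Theorem 1 of [ALP] give Part II for bounded measurable conductivities, with a quasiconformal map in place of the diffeomorphism. In positive genus we prove Part II only for smooth conductivities, since it relies on the full data theorem of [CLT]. We do not determine the least number of limit points needed for a given genus.

The proof uses rapidly growing solutions written in their own quasiconformal coordinates, as in [AP], and a count of their critical points, as in [AM]. Recovering point values at a critical point of a phase is the idea of A. Bukhgeim [Bu]. Here it takes the form of a contour integral similar to the Post–Widder inversion formula. Nontrivial topology produces a bounded number of uncontrolled zeros, each of which can spoil one saddle point. We therefore construct a solution with more saddle points than there are such zeros.

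*Simple example*

An arbitrary infinite set $E$ is not sufficient. In the upper half-plane take $E=\mathbb Z$, a scalar $\sigma_1(x,y)$ which is $1$-periodic and not even in $x$, and $\sigma_2(x,y)=\sigma_1(-x,y)$. Write
$$R_1=n(a,c)-n(a,d)-n(b,c)+n(b,d)$$
with a symmetric Neumann function $n$. Periodicity gives $n(a+1,c+1)-n(a,c)=f(a)+f(c)$. After subtracting a term $F(a)+F(c)$, the function $n$ on $\mathbb Z^2$ depends only on $|a-c|$. Hence $R_1=R_2$ on $E$. But a quasiconformal map carrying $\sigma_1$ to $\sigma_2$ is conformal, and it is the identity if it fixes $E$.

## §1. Potentials of point currents as abelian integrals

Let $Y$ be the double of $X$ and let $\gamma$ be its genus. We extend $\sigma$ to $Y$ by reflection. By Meyers' theorem [M], for all $r$ close to $2$ the operator $-\operatorname{div}\sigma\nabla$ is an isomorphism of $W^{1,r}(Y)/\mathbb R$ onto the dual of $W^{1,r'}(Y)/\mathbb R$. Taking $r<2$, we define $U^\nu$ by
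$$-\operatorname{div}\sigma\nabla U^\nu=2\nu.$$
This function is even and depends linearly on $\nu$. Outside $\operatorname{supp}\nu$ it is a continuous solution of class $W^{1,r'}_{loc}$.

Let the patterns $\nu,\tau$ have disjoint supports, and let $\eta$ be smooth and locally constant near them. Green's formula reads
$$2\int\eta\,U^\nu d\tau-2\int\eta\,U^\tau d\nu=\int_Y\sigma\nabla\eta\cdot(U^\nu\nabla U^\tau-U^\tau\nabla U^\nu).\tag{1.1}$$
For $\eta=1$ this is the reciprocity law $R(a,b;c,d)=R(c,d;a,b)$.

Put $d^\sigma U=-(\sigma\nabla U)_2\,dx+(\sigma\nabla U)_1\,dy$ and
$$\omega_\tau=dU^\tau+i\,d^\sigma U^\tau .$$

A *symmetric chart* is a holomorphic coordinate $z$, defined near a closed disc $\bar D=\{|z|\le1\}\subset Y$, in which the reflection is $z\mapsto\bar z$ and the real diameter lies on $\Gamma$.

We use the measurable Riemann mapping theorem, the Stoilow factorization, and the compactness of the family of $K$-quasiconformal maps of $\mathbb C$ fixing $0$ and $1$ (see [AIM], Chapters 3 and 5). Let $\mathcal F$ be the subfamily of maps commuting with complex conjugation. These maps are increasing on $\mathbb R$.

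**Proposition 1.1**

*Let $\tau\ne0$ be a pattern supported at $n$ points.*

i) *In a suitable complex structure on $Y$, depending on $\tau$, the form $\omega_\tau$ is meromorphic. Its poles are the points $a\in\operatorname{supp}\tau$. They are simple, with residues $-\tau(a)/\pi$. Thus $\omega_\tau$ has $n+2\gamma-2$ zeros.*

ii) *In a symmetric chart this structure has a holomorphic coordinate $\zeta=\varphi_\tau(z)$ with $\varphi_\tau\in\mathcal F$. We have $\omega_\tau=w(\zeta)d\zeta$, where $w$ is real on the real axis, and*
$$\frac{w'}{w}=\sum_{e\in D}\frac{\operatorname{ord}_e\omega_\tau}{\zeta-\varphi_\tau(e)}+v(\zeta),\qquad |v(\zeta)|\le C_0n\quad\text{for }|\zeta|<\rho .\tag{1.2}$$
*The positive constants $C_0,\rho$ do not depend on $\tau$.*

iii) *For patterns supported in a fixed finite set, $\varphi_\tau$ depends continuously on $\tau\neq0$.*

*Proof*

i) The form $\omega_\tau$ is closed outside $\operatorname{supp}\tau$. A local primitive $F$ is $K$-quasiregular, because its Jacobian is $\sigma\nabla U\cdot\nabla U$ and
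$$|\nabla U|^2+|\sigma\nabla U|^2\le(K+K^{-1})\,\sigma\nabla U\cdot\nabla U .$$
Put $\mu=F_{\bar z}/F_z$, with $\mu=0$ where $F_z=0$. This Beltrami coefficient defines a complex structure on $Y$. By the Stoilow factorization, $\omega_\tau$ is holomorphic in this structure outside $\operatorname{supp}\tau$.

The function $U^\tau$ lies in every $L^p$, $p<\infty$. This remains true in the new coordinates, since quasiconformal Jacobians are locally integrable to a power greater than one. A harmonic function in a punctured disc with this integrability has at most a logarithmic singularity. Its coefficient is given by the flux.

ii) Let $\varphi_\tau$ be the normalized quasiconformal map with coefficient $\mu$ in $D$ and $0$ outside. Since $U^\tau$ is even, $\varphi_\tau\in\mathcal F$ and $w$ is real on the real axis.

Include $D$ in a finite family of coordinate discs $D_j$ such that the discs $\frac12D_j$ cover $Y$. Define $\zeta_j$ and $w_j$ in each of them in the same way. The function
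$$h_j=\log|w_j|-\sum_{e\in D_j}\operatorname{ord}_e\omega_\tau\,\log|\zeta_j-\zeta_j(e)|$$
is harmonic in $\zeta_j$.

The transition maps $\zeta_k\circ\zeta_j^{-1}$ are univalent and, together with their inverses, range over a compact family. Hence $\log|d\zeta_k/d\zeta_j|$ is uniformly bounded on $\frac34D_j\cap\frac34D_k$. So is the contribution of each zero or pole to $h_j-h_k$, since the two logarithmic singularities cancel. Therefore $|h_j-h_k|\le Cn$ on this set.

Let $M$ be the largest of the maxima of $h_j$ over $\frac12\bar D_j$. The harmonic functions $M+Cn-h_j$ are nonnegative on $\frac34D_j$, and one of them takes the value $Cn$ in $\frac12\bar D_j$. Harnack's inequality along chains of discs gives $|h_j-M|\le C'n$ on every $\frac12D_j$. The interior gradient estimate now gives (1.2).

iii) By i), $\omega_\tau\ne0$ almost everywhere. So $\mu$ depends on $\tau$ continuously in measure, and this implies locally uniform convergence of the normalized maps. Proposition 1.1 is proved.

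**Corollary** (Separation)

*Let $A\subset\Gamma$ be infinite and let $x,x'\in\Gamma$. If $U^\nu(x)=U^\nu(x')$ for all patterns $\nu$ on $A\setminus\{x,x'\}$, then $x=x'$.*

*Proof*

Otherwise put $\tau=\delta_x-\delta_{x'}$. By reciprocity, $U^\tau$ is constant on $A\setminus\{x,x'\}$. Rolle's theorem, applied in the coordinates $\zeta$, then gives infinitely many zeros of $\omega_\tau$.

## §2. Potentials with many saddle points. Construction of a new electrode

From now on we consider two conductors, with a common constant $K$. The index $i=1,2$ is omitted in statements which apply to each of them.

*Definition*

A set $A\subset\Gamma$ is *matched* by an injection $\chi:A\to\Gamma$ if
$$R_1(a,b;c,d)=R_2(\chi a,\chi b;\chi c,\chi d)$$
for all distinct $a,b,c,d\in A$. Equivalently, for each pattern $\nu$ on $A$ the function $U_1^\nu-U_2^{\chi_*\nu}\circ\chi$ is constant on $A\setminus\operatorname{supp}\nu$.

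Throughout this section we assume the following.

- $I_1,I_2$ are closed proper arcs of $\Gamma$, with right endpoints $p_1,p_2$, and $\chi:I_1\to I_2$ is an increasing homeomorphism.
- $A\subset I_1\setminus\{p_1\}$ is matched by $\chi$.
- The limit points of $A$ accumulate at $p_1$.

Choose symmetric charts centred at $p_i$ in which $I_i\cap\bar D=[-1,0]$. Points and patterns on $I_1$ are carried to the second conductor by $\chi$, without change of notation.

**Proposition 2.1** (New electrode)

*Let $B\subset(0,1)$ have $0$ as a limit point. Then there exist $x\in B$ and $x'\in(0,1)$ with the following properties.*

a) *The set $A\cup\{x\}$ is matched, with $x\mapsto x'$.*

b) *If $x<y<1$, $x'<y'<1$, and $A\cup\{y\}$ is matched with $y\mapsto y'$, then $A\cup\{x,y\}$ is matched.*

The proof needs four lemmas. Put $m=2\gamma_1+2\gamma_2+1$ and fix a sufficiently small absolute constant $\varepsilon>0$. We shall choose limit points
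$$\alpha_1<\beta_1<\alpha_2<\dots<\alpha_m<\beta_m<\alpha_{m+1}<0$$
of $A$. For either chart and any $\varphi\in\mathcal F$, put $a_k=\varphi(\alpha_k)$ and $b_k=\varphi(\beta_k)$. Consider the functions
$$H(\zeta)=\sum_{k=1}^m\Big(\frac{1+t_k}{\zeta-b_k}-\frac1{\zeta-a_k}-\frac{t_k}{\zeta-a_{k+1}}\Big)+v(\zeta),\tag{2.1}$$
where $0\le t_k\le\varepsilon$, and $v$ is holomorphic in $|\zeta|<\rho$ with $|v|\le4mC_0$.

**Lemma 2.1** (Choice of scales)

*One can choose $\alpha_l,\beta_l$, points $x_l\in B$ and numbers $\theta_l>0$ so that the following holds for all $\varphi\in\mathcal F$ and all functions (2.1). In the first chart*
$$2\theta_l\le\varphi(x_l)/|b_l|\le\varepsilon/2 .\tag{2.2}$$
*In both charts*
$$\Big|\,|b_l|\,H(|b_l|\xi)-\frac{\xi-t_l}{\xi(1+\xi)}\Big|\le\varepsilon\qquad\text{for }\ \theta_l/2\le|\xi|\le2 .\tag{2.3}$$
*The corresponding annuli in the $\zeta$-plane are pairwise disjoint and lie in $|\zeta|<\rho$. The $l$-th annulus separates $a_l$ from $a_{l+1}$.*

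*Proof*

By compactness, $\inf_{\mathcal F}|\varphi(y)|>0$ for $y\ne0$, and $\sup_{\mathcal F}|\varphi(y)|\to0$ as $y\to0$. Start with $\alpha_1$ so close to $0$ that always $|a_1|<\rho$.

Given $\alpha_l$, take $\beta_l$ so close to $0$ that $v$ and the terms with poles $a_1,b_1,\dots,a_l$ contribute at most $\varepsilon/2$ to $|b_l|H$ on $|\zeta|\le2|b_l|$. Next choose $x_l$, and then $\theta_l$, to satisfy (2.2).

Finally take $\alpha_{l+1}$ so close to $0$ that moving all poles in $[a_{l+1},0)$ to the origin changes $|b_l|H$ by at most $\varepsilon/2$ on the annulus. The sum of the residues at these poles is $-t_l$, and
$$\frac{1+t_l}{1+\xi}-\frac{t_l}{\xi}=\frac{\xi-t_l}{\xi(1+\xi)}.$$
This gives (2.3). The remaining requirements also hold when each new point is close enough to $0$. Lemma 2.1 is proved.

For each large $N$ choose the following distinct points of $A$. Each lies within distance $1/N$ of the indicated limit point and differs from it.

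- *Permanent sources:* $N+2$ points near $\alpha_1$, and $N$ points near each of $\alpha_2,\dots,\alpha_m$.
- *Switchable sources:* for $1\le l\le m$, points $s_{l,1}>\dots>s_{l,N}$ near $\alpha_{l+1}$, to the left of the permanent sources there.
- *Voltage points:* for $1\le l\le m$, points $q_{l,-N}<\dots<q_{l,N}$ near $\beta_l$.

The patterns $\tau$ supported on the sources form a space of dimension $2mN+1$. Let $\mathcal Q=\prod_l[\theta_l,\varepsilon]$. For $t\in\mathcal Q$ put $c_{l,j}=\min\{1,(Nt_l-j+1)_+\}$ and consider the $2mN$ linear equations
$$\begin{aligned}U^\tau(q_{l,j-1})-U^\tau(q_{l,j})&=0,&&-N<j\le0,\\ c_{l,j}\big(U^\tau(q_{l,j-1})-U^\tau(q_{l,j})\big)&=(1-c_{l,j})\,\tau(s_{l,j}),&&1\le j\le N.\end{aligned}\tag{2.4}$$
They depend continuously on $t$. Since $A$ is matched, *they are the same equations for both conductors.*

**Lemma 2.2** (Zeros and asymptotics)

*Let $\tau_N\ne0$ solve (2.4) with parameter $t^N$, for a sequence $N\to\infty$. Write $\varphi_N,w_N$ for the objects given by Proposition 1.1. Then $w_N=\Pi_N\tilde w_N$, where $\Pi_N$ are real monic polynomials of bounded degree, and along a subsequence*
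$$t^N\to t,\qquad\varphi_N\to\varphi,\qquad\Pi_N\to\Pi,\qquad\frac1N\frac{\tilde w_N'}{\tilde w_N}\to H .$$
*Here $H$ has the form (2.1), and the last convergence is locally uniform in $|\zeta|<\rho$ outside the points $a_k,b_k$. The polynomial $\Pi$ has at most $2\gamma$ positive zeros.*

*Proof*

Call a source active if it is permanent or has $c_{l,j}>0$. By (2.4), $\tau_N$ vanishes at the other sources.

Each equation with $j\le0$ or $c_{l,j}=1$ gives, by Rolle's theorem, a zero of $\omega_{\tau_N}$ in $(q_{l,j-1},q_{l,j})$.

For each $l$ there is at most one $j$ with $0<c_{l,j}<1$. For this $j$ the interval $(q_{l,j-1},s_{l,j})$ contains no active source. If $\tau_N(s_{l,j})>0$, then the potential is smaller at $q_{l,j}$ than at $q_{l,j-1}$, and it tends to $+\infty$ at $s_{l,j}$. So it has a local minimum in the interval. If $\tau_N(s_{l,j})<0$, it has a local maximum. If $\tau_N(s_{l,j})=0$, Rolle's theorem applies. In all cases we obtain one more zero, which we call *travelling*. It lies on the negative axis.

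The zeros found so far are distinct, and there are two fewer of them than active sources. Since $\deg\operatorname{div}\omega_{\tau_N}=2\gamma-2$, we have
$$\operatorname{div}\omega_{\tau_N}=(\text{zeros found})-(\text{active sources})+\Delta_N,\qquad\Delta_N\ge0,\quad\deg\Delta_N=2\gamma .$$

Let the roots of $\Pi_N$ be the $\varphi_N$-images of the travelling zeros and of the points of $\Delta_N$ in $D$, with multiplicities. The zeros and poles of $\tilde w_N$ then tend to the points $b_k$ and $a_k$. Their numbers, divided by $N$, tend to the coefficients in (2.1). The assertions follow from (1.2), the compactness of $\mathcal F$ and Montel's theorem. Lemma 2.2 is proved.

**Lemma 2.3** (Position of the saddle points)

*There is a sequence as in Lemma 2.2, convergent for both conductors, such that for the first conductor*
$$H(\varphi(x_l))=0,\qquad l=1,\dots,m.$$

*Proof*

We work with the first conductor. Let $\kappa$ be a smooth radial function of integral one, supported in $|\zeta|<\frac12\min_l\inf_{\mathcal F}\varphi(x_l)$. For $\tau$ in the unit sphere $S^{2mN}$ of the space of patterns put
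$$k_l(\tau)=-\frac1N\int\log|w(\zeta)|\;(\partial_1\kappa)\big(\zeta-\varphi_\tau(x_l)\big)\,dA(\zeta),$$
where $\partial_1$ is the derivative in the real direction.

These functions are even. They are also continuous. Indeed, by Proposition 1.1 iii), the harmonic function $U^\tau\circ\varphi_\tau^{-1}$ varies continuously near the disc of integration. Hence $w\not\equiv0$ varies continuously there, and $\log|w|$ varies continuously in $L^1$.

Along any convergent sequence from Lemma 2.2, the factor $\Pi_N$ contributes $O(1/N)$. The mean value theorem therefore gives
$$k_l(\tau_N)\to H(\varphi(x_l)).\tag{2.5}$$
By (2.2) and (2.3), this limit is positive if $t_l=\theta_l$ and negative if $t_l=\varepsilon$. Arguing by subsequences, we conclude that for large $N$ every unit solution of (2.4) satisfies
$$k_l>0\ \text{ if }t_l=\theta_l,\qquad k_l<0\ \text{ if }t_l=\varepsilon .\tag{2.6}$$

Write (2.4) as $f(t,\tau)=0$, where $f$ is odd in $\tau$. The pair $(f,k)$ is a continuous section of the bundle $L^{\oplus2mN}\oplus\mathbb R^m$ over $\mathcal Q\times\mathbb RP^{2mN}$, where $L$ is the tautological line bundle. The rank equals the dimension of the base.

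Deform $k$ linearly to $t^0-t$, where $t^0$ is the centre of $\mathcal Q$. Then deform $f$ linearly to the projection of $\tau$ on its first $2mN$ coordinates. By (2.6), no zero occurs on the boundary during these deformations. The final section has exactly one zero, which is nondegenerate. The number of zeros modulo two is a homotopy invariant, so $(f,k)$ has a zero $(t^N,\tau_N)$.

Pass to a subsequence convergent for both conductors and apply (2.5). Lemma 2.3 is proved.

Fix this sequence.

**Lemma 2.4** (Concentration)

*For each conductor and each $l$, the function $H$ has a simple positive zero $\zeta_l=t_l|b_l|(1+O(\varepsilon))$. For the first conductor, $\zeta_l=\varphi(x_l)$.*

*Suppose that $\Pi(\zeta_l)\ne0$. Then there are discs $D_N=\{|\zeta|<r_N\}$, with $r_N\to\zeta_l$, such that the measures*
$$w_N\,d\zeta\Big/\oint w_N\,d\zeta\tag{2.7}$$
*on $bD_N$ are defined for large $N$, have bounded total variation, and converge to the unit mass at $\zeta_l$. The same holds on $b(D_N\cup T)$, where $T$ is a fixed thin neighbourhood of the segment $[b_l,-\zeta_l]$.*

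*Proof*

Put $u=\zeta/(t_l|b_l|)$. By (2.3), for large $N$,
$$\Xi_N(u):=\frac{\zeta\,\tilde w_N'}{Nt_l\,\tilde w_N}=u-1+O(\varepsilon),\qquad\tfrac12\le|u|\le2 .$$
By Cauchy's inequality, $\Xi_N'=1+O(\varepsilon)$ for $\frac34\le|u|\le\frac32$. The implied constants are absolute.

Since $\Xi_N$ is real on the real axis, it has exactly one zero in $[\frac34,\frac32]$, and this zero is $1+O(\varepsilon)$. The same is true of its limit. Denote the corresponding values of $\zeta$ by $r_N$ and $\zeta_l$. For the first conductor, (2.2) and (2.3) place the zero $\varphi(x_l)$ in this interval, so $\zeta_l=\varphi(x_l)$.

Integration along the circle gives, for $|\vartheta|\le\pi$,
$$\log\frac{\tilde w_N(r_Ne^{i\vartheta})}{\tilde w_N(r_N)}=Nt_l\big(e^{i\vartheta}-1-i\vartheta+O(\varepsilon\vartheta^2)\big).\tag{2.8}$$
The real part is at most $-Nt_l\vartheta^2/10$. For $\vartheta=s/\sqrt N$, the expression tends to $-cs^2$ with $c>0$. Also $\Pi_N\to\Pi$ and $\Pi(\zeta_l)\neq0$. Dominated convergence in the variable $s$ now proves the assertion for $bD_N$. It also shows that $|\oint w_Nd\zeta|$ is comparable to $N^{-1/2}|\tilde w_N(r_N)|$.

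Let $h=\lim N^{-1}\log|\tilde w_N/\tilde w_N(r_N)|$. By (2.8), $h(-\zeta_l)<0$. On $-1<\xi<0$ the fraction in (2.3) is at least $1$. Thus $H>0$ on $(b_l,-\zeta_l]$, and $h$ increases there from $-\infty$. Consequently $h$ is bounded above by a negative constant on a thin neighbourhood $T$ of the segment. The new part of the contour therefore contributes an exponentially small amount to (2.7). Lemma 2.4 is proved.

*Proof of Proposition 2.1*

For each conductor the points $\zeta_1,\dots,\zeta_m$ are distinct and positive. Since $m>2\gamma_1+2\gamma_2$, Lemma 2.2 gives an index $l$ for which $\Pi(\zeta_l)\ne0$ *for both conductors*. Fix this index.

For each conductor put $x_*=\varphi^{-1}(\zeta_l)$. For the first one this is the point $x=x_l\in B$. For the second one denote it by $x'$. Split
$$\tau_N=\tau_N^{in}+\tau_N^{out},$$
where $\tau_N^{in}$ is the part near $\alpha_{l+1},\dots,\alpha_{m+1}$. For both conductors, this is the part enclosed by either contour of Lemma 2.4.

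Let $\nu$ be a fixed pattern and put $P=U^\nu$. For large $N$ the supports of $\nu$ and $\tau_N$ are disjoint. We consider two cases.

1. The support of $\nu$ lies outside $\varphi^{-1}\{|\zeta|\le\zeta_l\}$. We use the contour $bD_N$.
2. The support of $\nu$ lies in $(\beta_l-\delta,0)$, where $\delta>0$ is so small that $\varphi([\beta_l-\delta,\beta_l])\subset T$. We use the contour $b(D_N\cup T)$.

In both cases $P$ is a solution with zero flux in a fixed annular neighbourhood of the preimages of the contours. So $d^\sigma P=dQ$ there, with $Q$ continuous and single-valued. By the symmetry of $\sigma$, the form
$$\lambda=P\,d^\sigma U^{\tau_N}+Q\,dU^{\tau_N}=\operatorname{Im}\big((P+iQ)\,\omega_{\tau_N}\big)$$
is closed. In the coordinate $\zeta=\varphi_N(z)$ its coefficients are continuous.

In (1.1), take $\eta$ equal to $1$ on the inner side of the annular neighbourhood and to $0$ on its outer side. The right-hand side becomes $\int d\eta\wedge\lambda=-\oint\lambda$. Moreover $\oint\omega_{\tau_N}=-2i\,\tau_N^{in}(\Gamma)$. Hence Lemma 2.4 gives
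$$\frac{\int P\,d\tau_N^{in}-\int\eta\,U^{\tau_N}d\nu}{\tau_N^{in}(\Gamma)}=\operatorname{Re}\frac{\oint(P+iQ)\,\omega_{\tau_N}}{\oint\omega_{\tau_N}}\longrightarrow P(x_*).$$
The second integral in the numerator vanishes in case 1. In case 2 it equals $\int P\,d\tau_N$, by reciprocity. We obtain
$$P(x_*)=\lim\frac{\int P\,d\tau_N^{in}}{\tau_N^{in}(\Gamma)}\quad\text{(case 1)},\qquad P(x_*)=\lim\frac{\int P\,d\tau_N^{out}}{\tau_N^{out}(\Gamma)}\quad\text{(case 2)}.\tag{2.9}$$
These expressions involve only values of $P$ on $A$, and their weights are the same for the two conductors.

Take $e\in A$ so close to $\beta_l$ that it is admissible in both cases for both conductors. By adding and subtracting a mass at $e$, every pattern on $A$ becomes a sum of two patterns, one in case 1 and one in case 2 for both conductors. Normalize the two potentials of each summand so that they agree on $A$ outside its support. Then (2.9) gives $P_1(x)=P_2(x')$. Together with reciprocity, this proves a).

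Under the assumptions of b), the patterns $\delta_y-\delta_e$ and $\delta_{y'}-\delta_{\chi e}$ are in case 1, because the maps $\varphi$ are increasing. Their potentials agree on $A\setminus\{e\}$ after normalization. By (2.9) they also agree at $x$ and $x'$. The remaining identities on $A\cup\{x,y\}$ follow by linearity and reciprocity. Proposition 2.1 is proved.

## §3. Continuation of the data along $\Gamma$. Determination of the surface and of the conductivity

**Proposition 3.1** (Local continuation)

*Under the assumptions of §2, $\chi$ extends to an increasing continuous map of $I_1\cup(0,\delta)$, for some $\delta>0$, which matches $A\cup(0,\delta)$.*

*Proof*

Let $B$ be the set of $x\in(0,1)$ for which no $x'$ has properties a) and b). By Proposition 2.1, $B$ does not meet some interval $(0,\delta)$. By the separation corollary, $x'$ is determined by $x\in(0,\delta)$, and the map $x\mapsto x'$ is injective. Extend it by $0\mapsto0$. Property a) holds for this pair too, since $0$ is a limit point of $A$.

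Suppose that $x_k\to x\in[0,\delta)$ and $x_k'\to x''$. Passing to the limit in a), we see that the second conductor's potentials with sources in $\chi(A)\setminus\{x',x''\}$ take equal values at $x'$ and $x''$. Hence $x''=x'$. So the map is continuous. Being injective, positive on $(0,\delta)$ and zero at $0$, it is increasing.

Property b) now shows that $A\cup\{x,y\}$ is matched for all $x,y\in(0,\delta)$. For distinct $a,b,c,d\in A\cup(0,\delta)$, take two further points $e,e'\in A$ and write
$$R(a,b;c,d)=R(a,e;c,e')-R(a,e;d,e')-R(b,e;c,e')+R(b,e;d,e').$$
Each term contains at most two points outside $A$. Proposition 3.1 is proved.

**Proposition 3.2** (Data on the whole circle)

*Part I of the Theorem holds.*

*Proof*

The limit points of $E$ accumulate at some point $p$. Orient $\Gamma$ so that they accumulate from the left. Let $I$ be a short closed arc ending at $p$, and put $E_0=(E\cap I)\setminus\{p\}$. Apply Proposition 3.1 to $E_0$ and the identity map. We obtain an open arc $J_0$ starting at $p$ and an increasing map $\chi_0$ of $J_0$ which, together with the identity on $E_0$, matches $E_0\cup J_0$.

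Consider the increasing homeomorphisms $\chi:(p,p_1)\to(p,p_2)$ between open arcs which extend $\chi_0$ and match $(p,p_1)$. Either arc may be all of $\Gamma\setminus\{p\}$. The union of a chain of such maps is again such a map, so we can take a maximal one.

Suppose that $p_1\ne p$ and $p_2\ne p$. Then Proposition 3.1, with $A=(p,p_1)$, extends $\chi$ beyond $p_1$. The point $p_1$ itself can be added by continuity of $R$. This contradicts maximality.

Thus one of $p_1,p_2$ equals $p$. On that conductor every potential with sources inside the arc has equal limits at its two ends. The same is then true on the other conductor, and separation gives $p_1=p_2=p$. So $\chi$ extends to a homeomorphism of $\Gamma$ which matches $\Gamma$.

For $e\in E_0$ and a pattern $\nu$ on $J_0$, we have, with the potentials normalized on $J_0$,
$$U_2^{\chi_*\nu}(e)=U_1^\nu(e)=U_2^{\chi_*\nu}(\chi e).$$
Hence $\chi e=e$ by separation. The same argument with patterns on $E_0$ gives $\chi e=e$ for all $e\in E$. It also gives the uniqueness of $\chi$.

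Let $a\in\Gamma$ and $\nu=\delta_a-\delta_b$. By Proposition 1.1, near $a$ and $\chi a$ the two potentials have the form $-\pi^{-1}\log|\psi_i|$. Here each $\psi_i$ is a local quasiconformal homeomorphism, real and increasing on $\Gamma$. Therefore $\chi=\psi_2^{-1}\circ(c\,\psi_1)$ near $a$, with $c>0$. It follows that $\chi$ is quasisymmetric. So it extends to a quasiconformal homeomorphism of $X_2$ which is the identity outside a collar.

Pull back $\sigma_2$ by this extension. The equation and the fluxes are preserved. The logarithm of the modulus of a quasiconformal map lies locally in $W^{1,r}$ for all $r<2$, so potentials are carried to potentials. We may thus assume that $\chi$ is the identity.

For a smooth current density $f$ of mean zero on $\Gamma$, Green's formula gives
$$U^f(c)-U^f(d)=\int_\Gamma U^{\delta_c-\delta_d}f .$$
The right-hand side is the same for both conductors, so their Neumann-to-Dirichlet mappings coincide. Proposition 3.2 is proved.

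For the last step we use the following full data theorem of C. Cârstea, T. Liimatainen and L. Tzou [CLT].

*Let $(X_i,g_i)$ be compact connected oriented smooth Riemannian surfaces with a common boundary, on which they induce the same metric. Let $q_i$ be smooth real potentials such that $0$ is not a Dirichlet eigenvalue of $-\Delta_{g_i}+q_i$. If the Dirichlet-to-Neumann mappings $\Lambda_{g_i,q_i}$ coincide, then there is a conformal diffeomorphism $J:X_1\to X_2$, equal to the identity on the boundary, with $J^*(q_2\,dV_{g_2})=q_1\,dV_{g_1}$.*

**Proposition 3.3** (Determination of $X$ and $\sigma$)

*Part II of the Theorem holds.*

*Proof*

For smooth conductivities the potentials are smooth up to $\Gamma$ outside the sources. By the standard logarithmic asymptotics of the Neumann function, the tangential derivative of $U^{\delta_a-\delta_b}$ at a fixed point $x\ne b$ grows like $|x-a|^{-1}$ as $a\to x$. Choose $a$ so close to $x$ that this derivative is nonzero for both conductors, at $x$ and at $\chi x$ respectively. The identity
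$$U_1^{\delta_a-\delta_b}=U_2^{\delta_{\chi a}-\delta_{\chi b}}\circ\chi+\text{const}$$
shows that $\chi$ is a smooth diffeomorphism near $x$. Extend $\chi$ to a diffeomorphism of $X_2$ and pull back $\sigma_2$. Since $bX_i=\Gamma$, the full Dirichlet-to-Neumann mappings of the two conductivities now coincide.

Put $s_i=\sqrt{\det\sigma_i}$. Choose metrics $g_i$, inducing the same length element on $\Gamma$, for which the energy forms are $\int s_i|du|^2_{g_i}\,dV_{g_i}$. Put $q_i=\Delta_{g_i}\sqrt{s_i}/\sqrt{s_i}$. The substitution $u\mapsto\sqrt{s_i}\,u$ shows that $-\Delta_{g_i}+q_i$ is positive under the Dirichlet condition, and that
$$\Lambda_{\sigma_i}=\sqrt{s_i}\,\Lambda_{g_i,q_i}\sqrt{s_i}-\tfrac12\,\partial_ns_i .$$
In dimension two, $\Lambda_{g,q}$ differs from $\sqrt{-\Delta_\Gamma}$ by a pseudodifferential operator of order $-1$. Comparing symbols of orders $1$ and $0$ gives $s_1=s_2$, and then $\partial_ns_1=\partial_ns_2$, on $\Gamma$. Hence $\Lambda_{g_1,q_1}=\Lambda_{g_2,q_2}$.

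Let $J$ be the conformal map given by [CLT]. The functions $\sqrt{s_1}$ and $\sqrt{s_2}\circ J$ solve the same Dirichlet problem for $-\Delta_{g_1}+q_1$, so they are equal. Thus $J$ carries $\sigma_1$ to the pulled-back conductivity. Composing $J$ with the extension of $\chi$ gives the required diffeomorphism. Proposition 3.3 is proved.

## References

[AIM] Astala K., Iwaniec T., Martin G., Elliptic partial differential equations and quasiconformal mappings in the plane, Princeton Univ. Press, 2009

[ALP] Astala K., Lassas M., Päivärinta L., Calderón's inverse problem for anisotropic conductivity in the plane, Comm. Partial Differential Equations **30** (2005), 207-224

[AM] Alessandrini G., Magnanini R., Elliptic equations in divergence form, geometric critical points of solutions, and Stekloff eigenfunctions, SIAM J. Math. Anal. **25** (1994), 1259-1268

[AP] Astala K., Päivärinta L., Calderón's inverse conductivity problem in the plane, Ann. of Math. **163** (2006), 265-299

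[Be] Belishev M.I., The Calderon problem for two-dimensional manifolds by the BC-method, SIAM J. Math. Anal. **35** (2003), 172-182

[Bu] Bukhgeim A.L., Recovering a potential from Cauchy data in the two-dimensional case, J. Inverse Ill-Posed Probl. **16** (2008), 19-33

[CLT] Cârstea C.I., Liimatainen T., Tzou L., The Calderón problem on Riemannian surfaces and for minimal surfaces, arXiv:2406.16944

[GT] Guillarmou C., Tzou L., Calderón inverse problem with partial data on Riemann surfaces, Duke Math. J. **158** (2011), 83-120

[Ha] Harrach B., The planar Calderón problem with local boundary measurements, arXiv:2612.41631

[HHH] Hanke M., Harrach B., Hyvönen N., Justification of point electrode models in electrical impedance tomography, Math. Models Methods Appl. Sci. **21** (2011), 1395-1413

[HPS] Hyvönen N., Piiroinen P., Seiskari O., Point measurements for a Neumann-to-Dirichlet map and the Calderón problem in the plane, SIAM J. Math. Anal. **44** (2012), 3526-3536

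[HS] Henkin G., Santacesaria M., Gel'fand-Calderón's inverse problem for anisotropic conductivities on bordered surfaces in $\mathbb R^3$, Int. Math. Res. Not. (2012), 781-809

[IUY] Imanuvilov O., Uhlmann G., Yamamoto M., The Calderón problem with partial data in two dimensions, J. Amer. Math. Soc. **23** (2010), 655-691

[LU] Lassas M., Uhlmann G., On determining a Riemannian manifold from the Dirichlet-to-Neumann map, Ann. Sci. École Norm. Sup. **34** (2001), 771-787

[M] Meyers N.G., An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa **17** (1963), 189-206

[Se] Seiskari O., Point electrode problems in piecewise smooth plane domains, SIAM J. Math. Anal. **46** (2014), 1204-1227
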